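\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\co}{\colon}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\uu}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Cob}{\mathbf{3Cob}_0}
\newcommand{\Emb}{\mathbf{Emb}}
\newcommand{\RT}{\mathrm{RT}_{\B}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\evr}{\widetilde{\mathrm{ev}}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\hole}[2]{\draw[fill=white] (#1:2) arc (#1:#2:2) -- (#2:3) arc (#2:#1:3) -- cycle;}
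\newcommand{\petal}[2]{\draw[thick] (#1:1) -- (#1:3.5) arc (#1:#2:3.5) -- (#2:1);}

\title{Cyclic Objects from Handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bartulovi\'c's theorem that the closed surfaces of genus $g\ge 1$ form a cyclic and a cocyclic object in the category of $3$-cobordisms, and that the Reshetikhin--Turaev TQFT sends these objects to the (co)cyclic modules of the coend. The cobordisms are complements of embeddings of handlebodies, induced by homeomorphisms of the circle. No surgery presentation is needed, and the cyclic relations do not have to be checked.
\end{abstract}

\section{Introduction}

\subsection{Background motivation and the main result}

Cyclic objects were introduced by Connes \cite{Connes} as the natural setting for cyclic homology. Akrami and Majid \cite{AM} constructed cocyclic modules from algebras in braided categories. Applied to the coend $\F$ of a ribbon category $\B$, variants of their construction give a cocyclic module $\F^\bullet$ and a cyclic module $\F_\bullet$, both equal to $\Hom_\B(\F^{\tens n+1},\uu)$ in degree $n$ (see \cite{Bar1}). If $\B$ is modular, this is also the state space of a surface of genus $n+1$ in the Reshetikhin--Turaev TQFT \cite{RT,Tur}.

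Bartulovi\'c \cite[Theorems 4.1 and 7.1]{Bar} showed that this coincidence has a topological source. The surfaces of positive genus carry a cocyclic and a cyclic structure in the cobordism category, and the TQFT of any anomaly free modular category turns them into $\F^\bullet$ and $\F_\bullet$, up to reindexing. His proof assigns a surgery diagram to each generator of the cyclic category and verifies the relations by an extended Kirby calculus. The diagrams are then evaluated using the integrals of $\F$ and a formula for the inverse of its Hopf pairing. Both steps have to be repeated for the second structure.

In this paper, we prove both results (Theorems \ref{thm-cob} and \ref{thm-rt}) by a direct construction. Let $H_n$ be a thickened disc with $n+1$ holes arranged around its center. A morphism of the cyclic category is realized by a reparametrization of the angular coordinate, and the possible reparametrizations form a convex set. This makes $H_\bullet$ a cyclic object of handlebodies and embeddings up to isotopy. The complements of these embeddings give a cyclic object of cobordisms, and the same manifolds read backwards give a cocyclic one. A TQFT acts on such a complement by pushing ribbon graphs forward along the embedding, so its computation reduces to three moves on a planar graph.

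We use no result proved in \cite{Bar}. The external ingredients are the isotopy extension theorem, the basic properties of the Reshetikhin--Turaev TQFT, and the non-degeneracy of the Hopf pairing of $\F$. Passing from embeddings of handlebodies to cobordisms is an established idea \cite{Hab,CHM,HM}; see Section \ref{sec-related} for this and other sources.

\subsection{Organization of the paper}

Sections \ref{sec-cyc} and \ref{sec-cob} concern the cyclic category and the cobordisms defined by embeddings. The (co)cyclic objects are constructed in Section \ref{sec-surf}. Section \ref{sec-alg} introduces the modules associated to the coend, and Section \ref{sec-tqft} obtains them from the TQFT. Section \ref{sec-related} compares the argument with earlier work.

\subsection{Notation}

We fix a commutative ring $\kk$ and write $\N=\{0,1,2,\dots\}$. Manifolds are topological and oriented, and $-M$ is $M$ with the opposite orientation. Associativity and unit constraints are omitted.

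\section{Cyclic objects}\label{sec-cyc}

In this section, we fix a model of the cyclic category $\Delta C$; see \cite{Connes}, \cite[Section 6.1]{Loday} and \cite[Appendix B]{NS} for its standard descriptions. The set of objects is $\N$. A morphism $m\to n$ is a non-decreasing map $\alpha\co\Z\to\Z$ satisfying
\[
\alpha(k+m+1)=\alpha(k)+n+1\qquad\text{for all }k\in\Z,
\]
where $\alpha$ is identified with $\alpha+(n+1)$. Composition is that of maps. The morphisms are generated by the following ones, where $0\le i,j\le n$:
\begin{itemize}\itemsep=0pt
\item the coface $\delta_i^n\co n-1\to n$, which extends the increasing injection $\{0,\dots,n-1\}\to\{0,\dots,n\}$ omitting $i$;
\item the codegeneracy $\sigma_j^n\co n+1\to n$, which extends the non-decreasing surjection $\{0,\dots,n+1\}\to\{0,\dots,n\}$ taking the value $j$ twice;
\item the cocyclic operator $\tau_n\co n\to n$, given by $\tau_n(k)=k-1$.
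\end{itemize}
These are the generators of the presentation used in \cite{Loday,Bar}. In $\Delta C^\opp$ they are written $d_i^n$, $s_j^n$ and $t_n$. \emph{Cocyclic} and \emph{cyclic objects} are functors defined on $\Delta C$ and on $\Delta C^\opp$, respectively. The \emph{reindexing involution} $\Phi$ of $\Delta C$ fixes the objects and sends $\alpha\co m\to n$ to $k\mapsto n-\alpha(m-k)$. Thus
\[
\Phi(\delta_i^n)=\delta_{n-i}^n,\qquad \Phi(\sigma_j^n)=\sigma_{n-j}^n,\qquad \Phi(\tau_n)=\tau_n^{-1}.
\]

\section{3-cobordisms}\label{sec-cob}

In this section, we describe two ways of producing cobordisms: by transposition, and by taking the complement of an embedding.

\subsection{The category of 3-cobordisms}\label{sec-transp}

The symmetric monoidal category $\Cob$ has closed oriented surfaces as objects. A morphism $\Sigma\to\Sigma'$ is a compact oriented $3$-manifold $W$ with an identification $\partial W\cong(-\Sigma)\sqcup\Sigma'$, up to orientation preserving homeomorphisms compatible with the identifications. Composition is gluing. A \emph{TQFT} is a symmetric monoidal functor $Z$ from $\Cob$ to $\kk$-modules.

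The manifold $W$ is also a cobordism $W^T\co-\Sigma'\to-\Sigma$. This \emph{transposition} is a contravariant functor. It is the duality functor of $\Cob$, the evaluations and coevaluations being cylinders. Since a TQFT preserves duals, there are isomorphisms
\begin{equation}\label{eq-dual}
Z(-\Sigma)\cong Z(\Sigma)^*\qquad\text{under which}\qquad Z(W^T)=Z(W)^*.
\end{equation}

\subsection{Cobordisms from embeddings}

Let $M,N\subset\R^3$ be compact $3$-dimensional submanifolds with bicollared boundary. By an \emph{embedding} $e\co M\to N$ we mean an orientation preserving homeomorphism $e$ of $\R^3$ such that $e(M)\subset N$. These submanifolds and the isotopy classes of embeddings form a category $\Emb$. Call $e$ \emph{strict} if $e(M)\subset\Int N$. In that case
\[
W(e)=N\setminus e(\Int M)
\]
is a cobordism $\partial M\to\partial N$, whose boundary is parametrized by $e|_{\partial M}$ and $\id_{\partial N}$.

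We use the isotopy extension theorem in the following form \cite[Corollary 1.2]{EK}. If $U\subset\R^3$ is open, $C\subset U$ is compact, and $\iota_t\co U\to\R^3$ is an isotopy of open topological embeddings starting at the inclusion, then there is an isotopy $q_t$ of $\R^3$ with $q_0=\id$ and $q_t|_C=\iota_t|_C$.

\begin{Lemma}\label{lem-compl}
There is a functor $\partial\co\Emb\to\Cob$ sending $M$ to $\partial M$ and the class of a strict embedding $e$ to $W(e)$.
\end{Lemma}

\begin{proof}
Pushing inwards along a bicollar of $\partial N$ gives an isotopy of embeddings $p_t\co N\to N$ such that $p_0=\id$, $p_1$ is strict, and $W(p_1)$ is the identity cobordism. Every embedding $e\co M\to N$ is therefore isotopic to a strict one, namely $p_1e$.

Suppose that two strict embeddings are joined by an isotopy $e_t$. Replacing it by the concatenation of $p_te_0$, $p_1e_t$ and $p_{1-t}e_1$, we may assume that every $e_t$ is strict. By compactness, $M$ and $\partial N$ have open neighborhoods $U$ and $V$ with $e_t(U)\cap V=\varnothing$ for all $t$. Apply isotopy extension to the isotopy which is $e_te_0^{-1}$ on $e_0(U)$ and the identity on $V$, with $C=e_0(M)\cup\partial N$. The resulting $q_t$ fixes $\partial N$ pointwise, and hence preserves $N$. So $q_1$ restricts to a homeomorphism of cobordisms $W(e_0)\to W(e_1)$.

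Thus $\partial$ is well defined and preserves identities. It preserves composition because, for composable strict embeddings $e$ and $e'$, the manifold $W(e'e)$ is the union of $e'(W(e))$ and $W(e')$ along their common base.
\end{proof}

\section{Cyclic objects from surfaces}\label{sec-surf}

In this section, we prove the first main result.

\begin{Theorem}\label{thm-cob}
Choose a closed connected oriented surface $\Sigma_g$ of each genus $g\ge1$. There are a cyclic object $X_\bullet$ and a cocyclic object $X^\bullet$ in $\Cob$ with $X_n=X^n=\Sigma_{n+1}$ for all $n\in\N$.
\end{Theorem}

\begin{Corollary}
Every TQFT $Z$ yields a cyclic $\kk$-module $Z\circ X_\bullet$ and a cocyclic $\kk$-module $Z\circ X^\bullet$.
\end{Corollary}

We construct a cyclic object $H_\bullet$ in $\Emb$ in Section \ref{sec-H} and deduce the theorem in Section \ref{sec-X}.

\subsection{The construction $H_\bullet$}\label{sec-H}

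We use cylindrical coordinates $(r,\varphi,z)$ on $\R^3$, with the angle $\varphi\in\R/\Z$ measured clockwise in full turns. For $n\in\N$ and $k\in\Z$, consider the open interval
\[
J_k^n=\left(\frac{3k+1}{3n+3},\,\frac{3k+2}{3n+3}\right)\subset\R.
\]
Let $P_n$ be the disc $\{r\le4\}$ in the plane $z=0$, with the $n+1$ \emph{holes}
\[
\{2<r<3,\ \varphi\in J_k^n\},\qquad 0\le k\le n,
\]
removed (see Figure \ref{fig}). Then $H_n=P_n\times[-1,1]$ is a handlebody of genus $n+1$.

A \emph{realization} of a map $\alpha\co\Z\to\Z$ representing a morphism $m\to n$ is an increasing homeomorphism $h$ of $\R$ such that
\begin{equation}\label{eq-real}
h(\varphi+1)=h(\varphi)+1\qquad\text{and}\qquad h(J_k^m)\subset J_{\alpha(k)}^n\quad\text{for all }k\in\Z.
\end{equation}
It defines the homeomorphism
\[
e_h(r,\varphi,z)=(r,h^{-1}(\varphi),z)
\]
of $\R^3$, which fixes the axis $r=0$. By \eqref{eq-real}, $e_h^{-1}$ maps each hole of $P_m$ into a hole of $P_n$. Hence $e_h$ is an embedding $H_n\to H_m$.

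\begin{Lemma}\label{lem-H}
The assignments $n\mapsto H_n$ and $\alpha\mapsto e_h$, where $h$ is any realization of $\alpha$, define a functor $H_\bullet\co\Delta C^\opp\to\Emb$.
\end{Lemma}

\begin{proof}
Since $\alpha$ is non-decreasing and periodic, we can choose disjoint closed intervals $A_k\subset J^n_{\alpha(k)}$ of positive length, for $k\in\Z$, in increasing order and with $A_{k+m+1}=A_k+1$. Mapping the closure of $J_k^m$ affinely onto $A_k$ and interpolating over the gaps gives a realization.

If $h_0$ and $h_1$ realize $\alpha$, so does $(1-t)h_0+th_1$ for $0\le t\le1$. Hence $e_{h_0}$ and $e_{h_1}$ are isotopic. Moreover, $h+1$ realizes $\alpha+(n+1)$, and $e_{h+1}=e_h$. So $H_\bullet$ is well defined. Finally, the identity realizes the identity, and if $h$ and $h'$ realize composable $\alpha$ and $\alpha'$, then $h'h$ realizes $\alpha'\alpha$ and $e_{h'h}=e_he_{h'}$.
\end{proof}

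Geometrically, a face fills a hole, a degeneracy divides a hole in two, and $t_n$ is the rotation of order $n+1$.

\subsection{Passing to $X_\bullet$ and $X^\bullet$}\label{sec-X}

By Lemmas \ref{lem-compl} and \ref{lem-H},
\begin{equation}\label{eq-X}
X_\bullet=\partial\circ H_\bullet\qquad\text{and}\qquad X^\bullet=(X_\bullet)^T\circ\Phi
\end{equation}
are a cyclic and a cocyclic object in $\Cob$. Their terms in degree $n$ are $\partial H_n$ and $-\partial H_n$. Each admits an orientation preserving homeomorphism to $\Sigma_{n+1}$, whose mapping cylinder is an isomorphism in $\Cob$. Transporting the two structures along these isomorphisms proves Theorem \ref{thm-cob}. As the transport does not change their isomorphism classes, we continue to work with \eqref{eq-X}.\hfill$\blacksquare$

\section{Cyclic modules from the coend}\label{sec-alg}

In this section, we recall the modules $\F^\bullet$ and $\F_\bullet$ and express both through a single cyclic module. Let $\B$ be a modular $\kk$-category in the sense of \cite{TV}, with braiding $c$, twist $\theta$, and a representative set $I\ni\uu$ of simple objects. We assume that $\B$ has finite direct sums, so that its coend exists; adjoining them does not affect the TQFT.

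\subsection{Rotation}

We write $\ev_V\co V^*\tens V\to\uu$, $\coev_V\co\uu\to V\tens V^*$ and $\evr_V\co V\tens V^*\to\uu$ for the duality morphisms, and identify $(U\tens V)^*$ with $V^*\tens U^*$. Consider the natural isomorphism
\[
\rho_{U,V}=c_{V,U}^{-1}(\id_U\tens\theta_V^{-1})\co\ U\tens V\to V\tens U.
\]
The standard identities $(c_{V,U})^*=c_{V^*,U^*}$ and $(\theta_V)^*=\theta_{V^*}$ give
\begin{equation}\label{eq-rhodual}
(\rho_{U,V})^*=\rho_{U^*,V^*}.
\end{equation}
Composing $x\co\uu\to U\tens V$ with $\rho_{U,V}$ amounts to carrying its last leg around it in the plane:
\begin{equation}\label{eq-rot}
(\id_{V\tens U}\tens\evr_V)(\id_V\tens x\tens\id_{V^*})\,\coev_V=\rho_{U,V}\,x.
\end{equation}
Indeed, $\id_V\tens x=(c_{V,U}^{-1}\tens\id_V)(\id_U\tens c_{V,V}^{-1})(x\tens\id_V)$ by naturality of the braiding. Substituting this on the left of \eqref{eq-rot} closes $c_{V,V}^{-1}$ into the curl $\theta_V^{-1}$. The same computation with the opposite crossings gives $\rho_{U,V}\,x=c_{U,V}(\id_U\tens\theta_V)\,x$. By this equality and its dual, the cyclic operators below do not depend on which of the two crossing conventions is used.

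\subsection{The coend}

The coend of $\B$ is $\F=\bigoplus_{V\in I}V^*\tens V$. It is a Hopf algebra in $\B$ equipped with a Hopf pairing $\omega\co\F\tens\F\to\uu$ (see \cite{Lyu,Majid} and \cite[Chapter 6]{TV}). We denote its multiplication and unit by $\mu$ and $u$. On the summand $V^*\tens V$, its counit and comultiplication are
\begin{equation}\label{eq-coalg}
\varepsilon=\ev_V,\qquad \Delta=\id_{V^*}\tens\coev_V\tens\id_V.
\end{equation}
Two of the axioms of a Hopf pairing read
\[
\omega(\id\tens u)=\varepsilon,\qquad \omega(\id\tens\mu)=\omega(\id\tens\omega\tens\id)(\Delta\tens\id\tens\id).
\]
Define $\kappa\co\F\to\F^*$ by $\omega=\ev_\F(\kappa\tens\id)$. These axioms then become
\begin{equation}\label{eq-kappa}
u^*\kappa=\varepsilon,\qquad \mu^*\kappa=(\kappa\tens\kappa)\Delta.
\end{equation}
Since $\B$ is modular, $\omega$ is non-degenerate \cite[Theorem 6.6]{TV}, that is, $\kappa$ is invertible.

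\subsection{The modules $\F^\bullet$, $\F_\bullet$ and $K_\bullet$}

In degree $n$, for $a\in\{\varepsilon,\Delta,u,\mu\}$ and $0\le i\le n$, put $a_i=\id_\F^{\tens i}\tens a\tens\id_\F^{\tens n-i}$. Put also $\rho_n=\rho_{\F^{\tens n},\F}$. The modules $\F^\bullet$ and $\F_\bullet$ of \cite[Section 6]{Bar} are equal to $\Hom_\B(\F^{\tens n+1},\uu)$ in degree $n$. We add a third family, $K_n=\Hom_\B(\uu,\F^{\tens n+1})$. The operators are
\begin{alignat*}{4}
&\F^\bullet\co\qquad&&\delta_i^n(f)=f\varepsilon_i,\qquad&&\sigma_j^n(f)=f\Delta_j,\qquad&&\tau_n(f)=f\rho_n,\\
&\F_\bullet\co\qquad&&d_i^n(f)=fu_i,\qquad&&s_j^n(f)=f\mu_j,\qquad&&t_n(f)=f\rho_n^{-1},\\
&K_\bullet\co\qquad&&d_i^n(x)=\varepsilon_ix,\qquad&&s_j^n(x)=\Delta_jx,\qquad&&t_n(x)=\rho_nx.
\end{alignat*}
An isomorphism of such families means a degreewise linear isomorphism commuting with the operators. We need not know in advance that the operators satisfy the (co)cyclic relations, since this follows from Lemmas \ref{lem-alg} and \ref{lem-flower}.

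\begin{Lemma}\label{lem-alg}
We have $(a)$ $(K_\bullet)^*\cong\F^\bullet$, where $(K_\bullet)^*$ is the linear dual, and $(b)$ $K_\bullet\cong\F_\bullet\circ\Phi^\opp$.
\end{Lemma}

\begin{proof}
$(a)$ Every object $U$ is a finite direct sum of elements of $I$, so composition is a perfect pairing $\Hom_\B(U,\uu)\times\Hom_\B(\uu,U)\to\kk$. Precomposition with a morphism is adjoint to postcomposition with it.

$(b)$ Consider the linear isomorphisms
\[
\psi\co\Hom_\B(\F^{\tens n+1},\uu)\to K_n,\qquad \psi(f)=(\kappa^{-1})^{\tens n+1}f^*.
\]
Duality reverses both composition and the order of tensor factors. Hence \eqref{eq-kappa}, \eqref{eq-rhodual} and the naturality of $\rho$ give
\[
\psi(fu_{n-i})=\varepsilon_i\psi(f),\qquad \psi(f\mu_{n-j})=\Delta_j\psi(f),\qquad \psi(f\rho_n)=\rho_n\psi(f).
\]
The arguments of $\psi$ on the left-hand sides are the images of $f$ under the operators $d_i^n$, $s_j^n$ and $t_n$ of $\F_\bullet\circ\Phi^\opp$.
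\end{proof}

\section{Cyclic modules from TQFTs}\label{sec-tqft}

In this section, we prove the second main result. Suppose that $\B$ is anomaly free, that is, its two Gauss sums are equal. The Reshetikhin--Turaev construction then gives a TQFT $\RT$ on $\Cob$.

\begin{Theorem}\label{thm-rt}
For every anomaly free modular $\kk$-category $\B$, the objects of Section \ref{sec-surf} satisfy
\[
\RT\circ X^\bullet\cong\F^\bullet\circ\Phi\qquad\text{and}\qquad \RT\circ X_\bullet\cong\F_\bullet\circ\Phi^\opp
\]
as cocyclic and cyclic $\kk$-modules, respectively.
\end{Theorem}

The corollaries on cyclic duals and on the Turaev--Viro TQFT in \cite[Section 7]{Bar} are deduced from this statement alone, so they hold for our objects as well. We recall the required properties of $\RT$ in Section \ref{sec-rt}, compute $\RT\circ X_\bullet$ in Section \ref{sec-comp}, and conclude in Section \ref{sec-final}.

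\subsection{The Reshetikhin--Turaev TQFT}\label{sec-rt}

A compact oriented $3$-manifold $M$ with a $\B$-colored ribbon graph $\Gamma$ in its interior determines a vector $[M,\Gamma]\in\RT(\partial M)$. The following properties are part of the construction of the TQFT in \cite[Chapter IV]{Tur}.
\begin{itemize}\itemsep=2pt
\item[(Z1)] The vector $[M,\Gamma]$ is invariant under homeomorphisms of pairs which fix the boundary, and in particular under isotopy of $\Gamma$. For any cobordism $W\co\partial M\to\Sigma$, we have $\RT(W)[M,\Gamma]=[M\cup W,\Gamma]$.
\item[(Z2)] The vector $[M,\Gamma]$ is linear in the color of each coupon. It does not change if the part of $\Gamma$ inside a cube is replaced by a graph with the same ends which represents the same morphism of $\B$.
\item[(Z3)] Let $H$ be a standard handlebody of genus $n+1$, that is, a regular neighborhood of the planar graph formed by one coupon and $n+1$ successive caps on its top base. Color the caps by $V_0,\dots,V_n\in I$ and the coupon by
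\begin{equation}\label{eq-x}
x\co\ \uu\to V_0^*\tens V_0\tens\dots\tens V_n^*\tens V_n.
\end{equation}
The resulting vectors define an isomorphism onto $\RT(\partial H)$ from the direct sum, over all $(V_0,\dots,V_n)\in I^{n+1}$, of the modules of morphisms \eqref{eq-x}. This direct sum is $K_n$.
\end{itemize}

It follows from (Z1) that, for any embedding $e\co M\to N$,
\begin{equation}\label{eq-push}
\RT(\partial e)\,[M,\Gamma]=[N,e(\Gamma)].
\end{equation}
Indeed, if $e$ is strict, then $e\cup\id$ is a homeomorphism $M\cup W(e)\to N$ which fixes $\partial N$ and carries $\Gamma$ to $e(\Gamma)$. In general, replace $e$ by $p_1e$ as in the proof of Lemma \ref{lem-compl}, using a bicollar that misses $e(\Gamma)$.

\subsection{Computation of $\RT\circ X_\bullet$}\label{sec-comp}

All graphs below lie in the plane $z=0$ and are framed by it. Call the disc $\{r\le1\}$ the \emph{hub}, and take $\varphi=0$ as a base point on its boundary. A colored graph in the hub whose ends avoid the base point has a \emph{value} given by the graphical calculus. It is a morphism from $\uu$ to the tensor product of the objects at the ends, read clockwise from the base point.

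For $a<b$, the \emph{petal} over $[a,b]$ is the arc which leaves the hub radially at angle $a$, follows the circle $r=7/2$ clockwise to angle $b$, and returns radially to the hub. For $x$ as in \eqref{eq-x}, a \emph{flower} $\Gamma(x)\subset P_n$ consists of
\begin{itemize}\itemsep=0pt
\item petals over $n+1$ disjoint intervals in $(0,1)$, the $k$-th of which encloses the $k$-th hole and is colored by $V_k$;
\item a graph of value $x$ in the hub, joined to the ends of the petals.
\end{itemize}
By (Z1) and (Z2), the vector $[H_n,\Gamma(x)]$ depends only on $x$. If the graph in the hub is a single coupon with its legs, then $H_n$ is a regular neighborhood of the flower. So, by (Z3), we obtain isomorphisms
\[
\gamma_n\co K_n\to\RT(\partial H_n),\qquad \gamma_n(x)=[H_n,\Gamma(x)].
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.42]
\foreach \s in {0,10,20}{
  \begin{scope}[shift={(\s,0)}]
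    \draw[fill=black!10] (0,0) circle (4);
    \hole{230}{190}
    \hole{-10}{-50}
    \petal{245}{175}
    \petal{125}{55}
    \petal{5}{-65}
    \draw[fill=black!25] (0,0) circle (1);
    \node at (0,0) {$x$};
    \fill (0,-1) circle (0.14);
  \end{scope}
}
\hole{110}{70}
\begin{scope}[shift={(20,0)}]
  \hole{110}{96}
  \hole{84}{70}
\end{scope}
\end{tikzpicture}
\caption{A flower in $P_2$ and its images under $d_1^2$ and $s_1^2$, up to a reparametrization of the angle. The holes are white and the dot is the base point.}\label{fig}
\end{figure}

\begin{Lemma}\label{lem-flower}
The maps $\gamma_n$ form an isomorphism $K_\bullet\cong\RT\circ X_\bullet$.
\end{Lemma}

\begin{proof}
Let $x$ be as in \eqref{eq-x} and let $h$ realize $\alpha\co m\to n$. By \eqref{eq-push},
\[
\RT(X_\bullet(\alpha))\,\gamma_n(x)=[H_m,e_h(\Gamma(x))].
\]
The map $e_h$ preserves the oriented plane $z=0$ and the hub, and it takes petals to petals. By \eqref{eq-real}, the image of the $k$-th petal encloses exactly those holes $l$ of $P_m$ with $\alpha(l)\equiv k$ modulo $n+1$.

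If $\alpha$ is a coface or a codegeneracy, then $\alpha(-1)<0\le\alpha(0)$, so we can choose $h$ with $h(0)=0$. The maps $(1-t)\,\id+th$ then give an isotopy from the identity to $e_h$ which fixes the base point. Hence the graph in the hub still has value $x$. We now consider the three kinds of generators.

\emph{Let $\alpha=\delta_i^n$.} The $i$-th petal encloses no hole, and every other petal encloses one. Retract the $i$-th petal into the hub, where it becomes the cap $\ev_{V_i}$. By \eqref{eq-coalg}, the result is a flower $\Gamma(\varepsilon_ix)$.

\emph{Let $\alpha=\sigma_j^n$.} The $j$-th petal encloses the holes $j$ and $j+1$, and every other petal encloses one hole. Push the outer edge of the $j$-th petal inwards between these two holes until it enters the hub. This produces two petals colored by $V_j$ and, in the hub, the cup $\coev_{V_j}$ between the two original legs. By \eqref{eq-coalg}, the result is a flower $\Gamma(\Delta_jx)$.

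\emph{Let $\alpha=\tau_n$.} Take $h(\varphi)=\varphi-\frac1{n+1}$, and choose $\Gamma(x)$ with its $k$-th petal over a subinterval of $(\frac k{n+1},\frac{k+1}{n+1})$. The rotation $e_h$ moves each petal to the next hole, so the image is again a flower. Its value in the hub is that of the original graph, read from a base point just before the last two ends. This value is the left-hand side of \eqref{eq-rot} with $V=V_n^*\tens V_n$. By naturality of $\rho$, the image is a flower $\Gamma(\rho_nx)$.

The morphisms \eqref{eq-x} span $K_n$, so the maps $\gamma_n$ commute with all the operators.
\end{proof}

\subsection{The final step}\label{sec-final}

Lemmas \ref{lem-flower} and \ref{lem-alg}$(b)$ give
\[
\RT\circ X_\bullet\cong K_\bullet\cong\F_\bullet\circ\Phi^\opp.
\]
Using \eqref{eq-X} and \eqref{eq-dual}, followed by Lemmas \ref{lem-flower} and \ref{lem-alg}$(a)$, we get
\[
\RT\circ X^\bullet\cong(\RT\circ X_\bullet)^*\circ\Phi\cong(K_\bullet)^*\circ\Phi\cong\F^\bullet\circ\Phi.
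\]
This proves Theorem \ref{thm-rt}.\hfill$\blacksquare$

\section{Related work}\label{sec-related}

In this section, we indicate where the ingredients come from. The statements of Theorems \ref{thm-cob} and \ref{thm-rt} are due to Bartulovi\'c \cite{Bar}. So is the use of the Hopf pairing to pass between the two kinds of Hom modules, of which Lemma \ref{lem-alg}$(b)$ is a reformulation. The last remark of \cite{Bar}, building on Habiro's work \cite{Hab}, rewrites the surgery diagrams of the cyclic object in terms of caps, cups and a twisted crossing. These are the counterparts of the three moves in Lemma \ref{lem-flower}. Our objects are defined independently of those diagrams. The two theorems concern the existence of (co)cyclic structures with prescribed images under the functors $\RT$, so no identification of the two constructions inside $\Cob$ is required, and we have not given one.

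Lemma \ref{lem-compl} is a version, for closed surfaces, of the correspondence between bottom tangles in handlebodies, embeddings of handlebodies and special Lagrangian cobordisms, developed by Habiro \cite{Hab}, by Cheptea, Habiro and Massuyeau \cite{CHM}, and by Habiro and Massuyeau \cite{HM}. Formula \eqref{eq-push} is the TQFT form of the functoriality of skein modules under embeddings \cite{Prz}. The description of $\Delta C$ by monotone maps of the circle goes back to Connes \cite{Connes}, and its relation to homeomorphisms of the circle is central in Drinfeld's account \cite{Dri} of geometric realization. What we add is the cyclic handlebody $H_\bullet$ of Lemma \ref{lem-H}, and the observation that this single object yields both structures and both computations.

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{AM} Akrami S.E., Majid S., Braided cyclic cocycles and nonassociative geometry, \emph{J. Math. Phys.} \textbf{45} (2004), 3883--3911.

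\bibitem{Bar1} Bartulovi\'c I., Cyclic sets from ribbon string links, arXiv:2211.10977.

\bibitem{Bar} Bartulovi\'c I., Cyclic objects from surfaces, \emph{SIGMA} \textbf{21} (2025), 074, 44 pages, arXiv:2306.07216.

\bibitem{CHM} Cheptea D., Habiro K., Massuyeau G., A functorial LMO invariant for Lagrangian cobordisms, \emph{Geom. Topol.} \textbf{12} (2008), 1091--1170, arXiv:math/0701277.

\bibitem{Connes} Connes A., Cohomologie cyclique et foncteurs $\mathrm{Ext}^n$, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{296} (1983), 953--958.

\bibitem{Dri} Drinfeld V., On the notion of geometric realization, \emph{Mosc. Math. J.} \textbf{4} (2004), 619--626.

\bibitem{EK} Edwards R.D., Kirby R.C., Deformations of spaces of imbeddings, \emph{Ann. of Math.} \textbf{93} (1971), 63--88.

\bibitem{Hab} Habiro K., Bottom tangles and universal invariants, \emph{Algebr. Geom. Topol.} \textbf{6} (2006), 1113--1214.

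\bibitem{HM} Habiro K., Massuyeau G., The Kontsevich integral for bottom tangles in handlebodies, \emph{Quantum Topol.} \textbf{12} (2021), 593--703, arXiv:1702.00830.

\bibitem{Loday} Loday J.-L., \emph{Cyclic homology}, 2nd ed., Grundlehren Math. Wiss., Vol. 301, Springer, Berlin, 1998.

\bibitem{Lyu} Lyubashenko V., Modular transformations for tensor categories, \emph{J. Pure Appl. Algebra} \textbf{98} (1995), 279--327.

\bibitem{Majid} Majid S., Braided groups, \emph{J. Pure Appl. Algebra} \textbf{86} (1993), 187--221.

\bibitem{NS} Nikolaus T., Scholze P., On topological cyclic homology, \emph{Acta Math.} \textbf{221} (2018), 203--409.

\bibitem{Prz} Przytycki J.H., Skein modules, arXiv:math/0602264.

\bibitem{RT} Reshetikhin N., Turaev V.G., Invariants of $3$-manifolds via link polynomials and quantum groups, \emph{Invent. Math.} \textbf{103} (1991), 547--597.

\bibitem{Tur} Turaev V.G., \emph{Quantum invariants of knots and $3$-manifolds}, De Gruyter Stud. Math., Vol. 18, Walter de Gruyter, Berlin, 1994.

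\bibitem{TV} Turaev V., Virelizier A., \emph{Monoidal categories and topological field theory}, Progr. Math., Vol. 322, Birkh\"auser, Cham, 2017.

\end{thebibliography}

\end{document}
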